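\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\title[The $c_0(I)$-extension property for compact lines]{A topological characterization of the $\mathbf{c_0(I)}$-extension property for compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46E15, 54F05, 03E35}
\keywords{Extension of operators; compact lines; $\sigma$-discrete spaces}

\begin{document}

\begin{abstract}
Let $\phi:K\to L$ be a continuous increasing surjection between compact lines, let $Q(\phi)$ be the set of points with nontrivial fiber and let $I$ be an infinite set. We prove that all $c_0(I)$-valued operators on the subalgebra induced by $\phi$ extend to $C(K)$ if and only if $Q(\phi)$ meets every completely metrizable subspace of $L$ of weight at most $|I|$ in a $\sigma$-discrete set. The proof rests on a criterion for a single operator $T$ which answers a question of Ronchim and Tausk. We replace their bound $2\|T\|$ for the least norm of an extension with an exact formula and we show that no bound holds for maps that are not increasing. We also prove that a compact line is separably determined exactly when it contains no copy of the Baire space of weight $\omega_1$.
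\end{abstract}

\maketitle

\section{Introduction}

Whether an operator defined on a closed subspace $Y$ of a Banach space $X$ can be extended to $X$ depends very much on the space in which it takes values. For $\ell_\infty(I)$ there is no obstruction, since the Hahn--Banach Theorem can be applied to each coordinate. For $c_0(I)$ the extended coordinate functionals must in addition tend to zero pointwise. Sobczyk \cite{Sobczyk} proved that for $c_0$ this can be arranged when $X$ is separable, at the cost of doubling the norm. Without separability an extension may not exist, and the size of $I$ becomes relevant \cite{Argyros}. One says that $Y$ has the \emph{$c_0(I)$-extension property} in $X$ if every operator $Y\to c_0(I)$ extends to an operator $X\to c_0(I)$. All our operators are linear and bounded and all scalars are real.

We are concerned with this property for spaces of continuous functions on \emph{compact lines}, that is, on linearly ordered sets whose order topology is compact. A continuous surjection $\phi:K\to L$ identifies $C(L)$ with a subalgebra of $C(K)$ by means of the isometry $\phi^*(f)=f\circ\phi$. An \emph{extension through $\phi$} of an operator $T:C(L)\to c_0(I)$ is an operator $\widetilde T:C(K)\to c_0(I)$ with $\widetilde T\circ\phi^*=T$, and $\phi$ has the $c_0(I)$-extension property if every $T$ has one. Suppose that $K$ and $L$ are compact lines and that $\phi$ is increasing. Let $\nu_i$ be the regular Borel measure representing the $i$-th coordinate of $T$ and set
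\begin{gather*}
F_i(t)=\nu_i\big([\min L,t]\big),\qquad N(T)=\big\{t\in L:\big(F_i(t)\big)_{i\in I}\notin c_0(I)\big\},\\
Q(\phi)=\big\{t\in L:|\phi^{-1}(t)|>1\big\}.
\end{gather*}
Kalenda and Kubi\'s \cite[Lemma~2.7]{KK} described in terms of $Q(\phi)$ when the subalgebra is complemented. For countable $I$, Correa and Tausk \cite[Proposition~2.5]{CT} proved that $T$ extends through $\phi$ exactly when $N(T)\cap Q(\phi)$ is countable. They deduced \cite[Theorem~2.6]{CT} that $\phi$ has the $c_0$-extension property exactly when $A\cap Q(\phi)$ is countable for each separable $G_\delta$ set $A\subset L$ whose points are all two-sided limit points of $A$.

The closest earlier work, and to our knowledge the strongest for uncountable $I$, is that of Ronchim and Tausk \cite{RT}. They reduced the existence of an extension to the existence of a certain decomposition of the numbers $F_i(t)$, and they proved that an operator $T$ which extends has an extension of norm at most $2\|T\|$. They also found a topological condition that is sufficient for $T$ to extend, namely that $N(T)\cap Q(\phi)$ admit a countably separating family. After \cite[Corollary~4.10]{RT} they ask whether this condition is necessary and they raise the problem of characterizing the maps with the $c_0(I)$-extension property. We solve both problems. Let us describe the results in the order in which they appear.

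In Section~\ref{sec:operators} we deal with a single operator. Let $\Delta_i(t)$ be the closed segment of $\R$ whose endpoints are $F_i(t)$ and $F_i^-(t)=F_i(t)-\nu_i(\{t\})$, and set
\[m_i(t)=\dist\big(0,\Delta_i(t)\big),\qquad\Sigma(T)=\big\{t\in L:\big(m_i(t)\big)_{i\in I}\notin c_0(I)\big\}.\]
The set $\Sigma(T)$ turns out to be a countable union of completely metrizable spaces. We prove in Theorem~\ref{thm:criterion} that $T$ extends through $\phi$ if and only if $\Sigma(T)\cap Q(\phi)$ is \emph{$\sigma$-discrete}, i.e., a countable union of discrete subspaces, and that this is equivalent to the condition of Ronchim and Tausk. In Theorem~\ref{thm:norm} we show that there is then an extension of least norm and that its norm is
\begin{equation}\label{eq:rho}
\rho(T,\phi)=\max\bigg\{\|T\|,\ \sup_{\substack{S\subset Q(\phi)\\ S\text{ finite}}}\limsup_{i\in I}\Big(\|\nu_i\|+2\sum_{t\in S}m_i(t)\Big)\bigg\}.
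\end{equation}
Here and below $I$ is infinite and limits over $I$ are taken along the cofinite filter.

Section~\ref{sec:maps} contains the main result, Theorem~\ref{thm:main}: \emph{$\phi$ has the $c_0(I)$-extension property if and only if $A\cap Q(\phi)$ is $\sigma$-discrete for every completely metrizable subspace $A$ of $L$ of weight at most $|I|$}. The best extension constant is then either $1$ or $2$, and we determine which.

A compact line $L$ is \emph{separably determined} if, for continuous increasing surjections from compact lines onto $L$, the $c_0$-extension property implies the $c_0(I)$-extension property for all $I$ (see \cite[Theorem~3.4]{RT}). Sufficient conditions and counterexamples were given in \cite{RT}. Write $B(\kappa)$ for the \emph{Baire space} of weight $\kappa$, the countable power of the discrete space $\kappa$. In Section~\ref{sec:size} we prove that $L$ is separably determined if and only if it has no subspace homeomorphic to $B(\omega_1)$. We then study the least cardinal $|I|$ at which the extension property of a map can fail. Under the axiom of constructibility we find all its possible values, whereas a theorem of Fleissner \cite{Fleissner} yields a model in which only $\omega$ and $\omega_1$ occur.

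We do not characterize the extension property for maps that are not increasing. We do show, in Section~\ref{sec:example}, that for such maps the norm estimate fails with every constant, even if $I$ is countable and no fiber has more than two points.

\section{Operator extension and $\sigma$-discrete sets}\label{sec:operators}

In this section $\phi:K\to L$ is a continuous increasing surjection between compact lines, $T:C(L)\to c_0(I)$ is an operator and the notation of the Introduction is in force. The push-forward of a measure $\mu$ by $\phi$ is written $\phi_*\mu$. Every subset $Q$ of $L$ is of the form $Q(\phi)$: take for $\phi$ the projection onto $L$ of the lexicographically ordered compact line
\[\DA(L;Q)=\big(L\times\{0\}\big)\cup\big(Q\times\{1\}\big).\]

A point of $L$ is \emph{right isolated} if it is the maximum or has an immediate successor. \emph{Left isolated} points are defined symmetrically, and the remaining points are \emph{internal}. The function $F_i$ has bounded variation. By the regularity of $\nu_i$ it is right-continuous, and $F_i^-(t)$ is its left limit at $t$ whenever $t$ is not left isolated. If $t$ has an immediate predecessor $s$, then $F_i^-(t)=F_i(s)$. Since $\lim_i\nu_i(U)=0$ for clopen $U$, we have $\lim_iF_i(t)=0$ for right isolated $t$ and $\lim_iF_i^-(t)=0$ for left isolated $t$. Thus $N(T)$ contains no right isolated point, and $\Sigma(T)$ is a subset of $N(T)$ consisting of internal points.

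Two notions from \cite{RT} are needed to state the results that we borrow. A family $(p_i)_{i\in I}$ of real functions is \emph{of type $c_0\ell_1$ over} a set $Q$ if there is a decomposition
\begin{equation}\label{eq:c0l1}
p_i(t)=x_{i,t}+y_{i,t},\qquad i\in I,\ t\in Q,
\end{equation}
with $\lim_ix_{i,t}=0$ for each $t$ and $\sup_i\sum_{t\in Q}|y_{i,t}|<\infty$. A \emph{countably separating family} for a space $X$ assigns to each $x\in X$ a neighborhood $V_x$ in such a way that every $M\subset X$ with $M\subset\bigcap_{x\in M}V_x$ is countable.

\begin{prop}\label{thm:RT}
The following statements hold.
\begin{itemize}
\item[(a)] For each $t\in L$, only countably many $i\in I$ satisfy $F_i(t)\ne0$.
\item[(b)] $\limsup_i\big(\sum_{t\in S}|F_i(t)|-\frac12\|\nu_i\|\big)\le0$ for each finite $S\subset L$.
\item[(c)] $T$ extends through $\phi$ if and only if $(F_i)_{i\in I}$ is of type $c_0\ell_1$ over $Q(\phi)$.
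\item[(d)] If $N(T)\cap Q(\phi)$ admits a countably separating family, then $T$ extends through $\phi$.
\end{itemize}
\end{prop}
\begin{proof}
See \cite[Lemma~2.20, Proposition~2.14, Theorem~2.7 and Corollary~4.10]{RT}.
\end{proof}

\begin{prop}\label{thm:RTbound}
Let $(p_i)_{i\in I}$ be of type $c_0\ell_1$ over $Q$ and let $(k_i)_{i\in I}$ be a bounded family of nonnegative numbers. Suppose that $\{i\in I:p_i(t)\ne0\}$ is countable for each $t\in Q$ and that $\limsup_i\big(\sum_{t\in S}|p_i(t)|-k_i\big)\le0$ for each finite $S\subset Q$. Then the decomposition \eqref{eq:c0l1} can be chosen so that, in addition, $\sum_{t\in Q}|y_{i,t}|\le k_i$ for all $i$.
\end{prop}
\begin{proof}
See \cite[Proposition~2.22]{RT}.
\end{proof}

The next observation is a variant of \cite[Lemma~4.11]{RT}.
\begin{lem}\label{thm:finite}
If $u<v$ in $L$ and $\varepsilon>0$, then only finitely many $i\in I$ satisfy $|F_i|\ge\varepsilon$ throughout $\left[u,v\right[$.
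\end{lem}
\begin{proof}
If $\left[u,v\right[$ is finite, then $u$ is right isolated and $\lim_iF_i(u)=0$. Otherwise, apply Proposition~\ref{thm:RT}(b) to a finite subset of $\left[u,v\right[$ with more than $\|T\|/\varepsilon$ elements.
\end{proof}

The passage between $\sigma$-discreteness and countably separating families will be made through a one-sided notion of discreteness.
\begin{defin}
A set $D\subset L$ is \emph{right-discrete} (resp., \emph{left-discrete}) if each $t\in D$ has a neighborhood in $L$ containing no element of $D$ greater (resp., smaller) than $t$. A countable union of right-discrete sets is called \emph{$\sigma$-right-discrete}.
\end{defin}
These properties pass to subsets, and discrete subspaces of $L$ have all of them.

\begin{lem}\label{thm:onesided}
Every $\sigma$-right-discrete subset of $L$ admits a countably separating family. Every metrizable subspace of $L$ that is right-discrete or left-discrete is $\sigma$-discrete.
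\end{lem}
\begin{proof}
Write the first set as a disjoint union of right-discrete sets $D_n$ and for $t\in D_n$ let $V_t$ witness the right-discreteness of $D_n$ at $t$. If $M\subset\bigcap_{t\in M}V_t$, then $M$ has at most one point in each $D_n$. Now let $d$ be a compatible metric on a right-discrete set $D$. The sets
\[\big\{t\in D:d(t,s)\ge\tfrac1n\text{ for all $s\in D$ with $s>t$}\big\},\qquad n\ge1,\]
cover $D$, and distinct points of the $n$-th set are at distance at least $1/n$. The left-discrete case is symmetric.
\end{proof}

Our main tool is the following kind of family of intervals.
\begin{defin}
A family $\big([a_j,b_j]\big)_{j\in J}$ of intervals of $L$, with $a_j<b_j$ for all $j$, is \emph{null} if for all $u<v$ in $L$ only finitely many $j$ satisfy $[u,v]\subset[a_j,b_j]$. Its \emph{limit set} consists of the points $t\in L$ such that $a_j<t<b_j$ for infinitely many $j$.
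\end{defin}

We will use three facts from general topology. Subspaces of linearly ordered spaces are collectionwise normal \cite{Steen}. By Alexandroff's criterion \cite[Section~5.4]{Engelking}, a collectionwise normal space is metrizable if it has a \emph{point-regular} base, i.e., a base such that each neighborhood of a point $x$ contains all but finitely many of the basic sets to which $x$ belongs. Finally, a metrizable subspace of a compact Hausdorff space is completely metrizable if and only if it is a $G_\delta$ in its closure \cite[Theorems~3.9.1 and 4.3.26]{Engelking}.

\begin{lem}\label{thm:null}
Let $\big([a_j,b_j]\big)_{j\in J}$ be a null family in $L$ with limit set $A$. Then:
\begin{itemize}
\item[(a)] the set $E=\{a_j:j\in J\}$ is $\sigma$-right-discrete;
\item[(b)] $A$ is completely metrizable, its weight is at most $|J|$ and each of its points has countable character in $L$;
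\item[(c)] $\big(f(a_j)-f(b_j)\big)_{j\in J}$ belongs to $c_0(J)$ for every $f\in C(L)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For each $t\in E$ select a member $[t,r(t)]$ of the family. Let $h(t)$ be the number of $s\in E$ with $[t,r(t)]\subset[s,r(s)]$, which is finite. If $s<t$ and $r(t)\le r(s)$, then every point counted by $h(s)$ is counted by $h(t)$, while $t$ is counted only by the latter; hence $h(s)<h(t)$. It follows that $r$ is strictly increasing on each set $E_n=h^{-1}(n)$.

We check that $E_n$ is right-discrete at a given $t\in E_n$. If $\left]t,r(t)\right[$ is empty, use the neighborhood $\left[\min L,r(t)\right[$. Otherwise pick $u\in\left]t,r(t)\right[$. Each $s\in E_n\cap\left]t,u\right[$ satisfies $[u,r(t)]\subset[s,r(s)]$, so there are only finitely many such $s$. Removing them from $\left[\min L,u\right[$ gives the required neighborhood.

(b) The points that lie in $\left]a_j,b_j\right[$ for at least $n$ indices $j$ form an open set, so $A$ is a $G_\delta$ in $L$. Let $t\in A$. As $t$ is not an endpoint of $L$, the intervals $\left]u,v\right[$ with $u<t<v$ form a local base at $t$. If $\left]a_j,b_j\right[$ contains $t$ and is not contained in $\left]u,v\right[$, then $[a_j,b_j]$ contains $[u,t]$ or $[t,v]$, and this happens for finitely many $j$. Thus any countably infinite set of indices $j$ with $a_j<t<b_j$ yields a local base at $t$ in $L$, and the sets $A\cap\left]a_j,b_j\right[$ form a point-regular base of $A$. The facts recalled above now give (b).

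(c) Given $\varepsilon>0$, consider the compact set of pairs $(a,b)\in L^2$ with $a\le b$ and $|f(a)-f(b)|\ge\varepsilon$. It suffices to find a neighborhood of each such pair that contains $(a_j,b_j)$ for only finitely many $j$. Note that $a<b$. If $[a,b]$ is finite, then $[\min L,a]\times[b,\max L]$ is open and will do. Otherwise choose $a<u<v<b$ and take $\left[\min L,u\right[\times\left]v,\max L\right]$.
\end{proof}

We can now describe the sets $\Sigma(T)$ and $N(T)$. The use of convex components (maximal order-convex subsets) of level sets of $F_i$ is taken from \cite[Lemma~4.12]{RT}.
\begin{prop}\label{thm:structure}
The set $\Sigma(T)$ is a countable union of completely metrizable subspaces of weight at most $|I|$, and its points have countable character in $L$. The set $N(T)\setminus\Sigma(T)$ is $\sigma$-right-discrete.
\end{prop}
\begin{proof}
Fix $n\ge1$. For $i\in I$ and $\theta\in\{-1,1\}$, consider those convex components $C$ of the set $\{\theta F_i>1/n\}$ that contain a point which is not right isolated and at which $\theta F_i>2/n$. Between any two of them there is a point at which $\theta F_i\le1/n$. Since $F_i$ has bounded variation, they are finite in number.

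Associate with $C$ the interval $[a,b]$, where $a=\inf C$ and $b=\sup C$. By right-continuity, every $t\in C$ that is not right isolated lies in $\left[a,b\right[$; in particular $a<b$. Using right-continuity at $a$ when $a\notin C$, we also get
\begin{equation}\label{eq:level}
\theta F_i\ge\tfrac1n\quad\text{on }\left[a,b\right[.
\end{equation}
Let $\mathcal J_n$ be the family of these intervals, indexed by the triples $(i,\theta,C)$. Each $i$ contributes finitely many members, so $\mathcal J_n$ has at most $|I|$ members, and it is null by \eqref{eq:level} and Lemma~\ref{thm:finite}. Let $A_n$ be its limit set.

We claim that $\Sigma(T)=\bigcup_nA_n$. If $a<t<b$, then \eqref{eq:level} gives $\theta F_i(t)\ge1/n$ and $\theta F_i^-(t)\ge1/n$, so that $m_i(t)\ge1/n$. Hence $A_n\subset\Sigma(T)$. Conversely, let $t\in\Sigma(T)$ and choose $n$ with $m_i(t)>2/n$ for infinitely many $i$. For each such $i$ there is $\theta$ with $\theta F_i(t)>2/n$ and $\theta F_i^-(t)>2/n$. Since $t$ is internal, its component in $\{\theta F_i>1/n\}$ has points on both sides of $t$. Therefore $t\in A_n$. The claim is proved, and the first assertion follows from Lemma~\ref{thm:null}(b).

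Finally, let $t\in N(T)\setminus\Sigma(T)$ and choose $n$ with $|F_i(t)|>2/n$ for infinitely many $i$. As $t$ is not right isolated, it lies in $\left[a,b\right[$ for infinitely many members $[a,b]$ of $\mathcal J_n$. But $t\notin A_n$, so $t$ is the left endpoint of one of them. Now apply Lemma~\ref{thm:null}(a).
\end{proof}

The information that we need about a given extension is contained in one inequality. For $t\in L$ write $\phi^{-1}(t)=[\alpha_t,\beta_t]$.
\begin{lem}\label{thm:fiber}
Let $(\mu_i)_{i\in I}$ be the coordinate measures of an extension of $T$ through $\phi$. For each $t\in Q(\phi)$ there is $(a_{i,t})_{i\in I}\in c_0(I)$ such that
\[|a_{i,t}-F_i^-(t)|+|F_i(t)-a_{i,t}|\le|\mu_i|\big(\phi^{-1}(t)\big),\qquad i\in I.\]
\end{lem}
\begin{proof}
Choose a continuous $f:K\to[0,1]$ with $f=1$ on $[\min K,\alpha_t]$ and $f=0$ on $[\beta_t,\max K]$, and put $a_{i,t}=\int f\,\dd\mu_i$. Since $\phi_*\mu_i=\nu_i$, the numbers $a_{i,t}-F_i^-(t)$ and $F_i(t)-a_{i,t}$ are the $\mu_i$-integrals over $\phi^{-1}(t)$ of $f$ and of $1-f$, respectively.
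\end{proof}

\begin{teo}\label{thm:criterion}
Let $\phi:K\to L$ be a continuous increasing surjection between compact lines. For an operator $T:C(L)\to c_0(I)$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $T$ extends through $\phi$;
\item[(b)] $\Sigma(T)\cap Q(\phi)$ is $\sigma$-discrete;
\item[(c)] $N(T)\cap Q(\phi)$ is $\sigma$-right-discrete;
\item[(d)] $N(T)\cap Q(\phi)$ admits a countably separating family.
\end{itemize}
\end{teo}
\begin{proof}
Proposition~\ref{thm:structure} and Lemma~\ref{thm:onesided} show that (b) and (c) are equivalent and that they imply (d). By Proposition~\ref{thm:RT}(d), condition (d) implies (a).

Assume (a) and take $\mu_i$ and $a_{i,t}$ as in Lemma~\ref{thm:fiber}. For $t\in N(T)\cap Q(\phi)$, the family $(a_{i,t})_i$ is in $c_0(I)$ and $(F_i(t))_i$ is not. We can therefore choose $i(t)\in I$ such that
\[\varepsilon(t)=|F_{i(t)}(t)|-|a_{i(t),t}|>0.\]
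To obtain (c) we show that each set $E_n=\{t\in N(T)\cap Q(\phi):\varepsilon(t)>1/n\}$ is $\sigma$-right-discrete. For $t\in E_n$, Lemma~\ref{thm:fiber} gives $|\mu_{i(t)}|\big(\phi^{-1}(t)\big)>1/n$. The fibers of $\phi$ are disjoint, so the map $t\mapsto i(t)$ is finite-to-one on $E_n$. Moreover, $t$ is not right isolated and $|F_{i(t)}(t)|>1/n$, so there is $r(t)>t$ with $|F_{i(t)}|\ge1/n$ on $\left[t,r(t)\right[$. By Lemma~\ref{thm:finite} the family $\big([t,r(t)]\big)_{t\in E_n}$ is null, and Lemma~\ref{thm:null}(a) applies.
\end{proof}

In particular, the converse of \cite[Corollary~4.10]{RT} is true.
\begin{cor}
For every $Q\subset L$, the family $(F_i)_{i\in I}$ is of type $c_0\ell_1$ over $Q$ if and only if $N(T)\cap Q$ admits a countably separating family.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:criterion} and Proposition~\ref{thm:RT}(c) to the projection of $\DA(L;Q)$ onto $L$.
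\end{proof}

\subsection{The least norm of an extension}

Since $m_i\le|F_i|$, Proposition~\ref{thm:RT}(b) shows that the number defined in \eqref{eq:rho} satisfies $\rho(T,\phi)\le2\|T\|$. The next result is thus the exact form of \cite[Theorem~2.26]{RT}.

\begin{teo}\label{thm:norm}
If $T:C(L)\to c_0(I)$ extends through a continuous increasing surjection $\phi:K\to L$ between compact lines, then it has an extension of norm $\rho(T,\phi)$ and no extension of smaller norm.
\end{teo}
\begin{proof}
Write $Q=Q(\phi)$ and $\rho=\rho(T,\phi)$. The segment $\Delta_i(t)$ has length $|\nu_i(\{t\})|$, so for every real number $x$ we have
\begin{equation}\label{eq:segment}
|x-F_i^-(t)|+|F_i(t)-x|=|\nu_i(\{t\})|+2\dist\big(x,\Delta_i(t)\big).
\end{equation}
Let $\widetilde T$ be an extension, take $\mu_i$ and $a_{i,t}$ as in Lemma~\ref{thm:fiber} and set $d_{i,t}=\dist\big(a_{i,t},\Delta_i(t)\big)$. For finite $S\subset Q$, that lemma and \eqref{eq:segment} give
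\begin{equation}\label{eq:lower}
\|\widetilde T\|\ge\|\mu_i\|\ge|\nu_i|(L\setminus S)+\sum_{t\in S}|\mu_i|\big(\phi^{-1}(t)\big)\ge\|\nu_i\|+2\sum_{t\in S}d_{i,t}.
\end{equation}
As $m_i(t)\le|a_{i,t}|+d_{i,t}$ and $\lim_ia_{i,t}=0$, it follows that $\|\widetilde T\|\ge\rho$.

Let $p_i(t)$ be the point of $\Delta_i(t)$ nearest to zero, so that $|p_i(t)|=m_i(t)$. It is a sum of two numbers of absolute value at most $|a_{i,t}|$ and $d_{i,t}$, respectively. By \eqref{eq:lower}, the family $(p_i)_{i\in I}$ is therefore of type $c_0\ell_1$ over $Q$. Put $k_i=\frac12\big(\rho-\|\nu_i\|\big)\ge0$. The remaining hypotheses of Proposition~\ref{thm:RTbound} hold by Proposition~\ref{thm:RT}(a) and the definition of $\rho$. We obtain numbers $x_{i,t}$ such that $\lim_ix_{i,t}=0$ for all $t\in Q$ and
\begin{equation}\label{eq:budget}
\sum_{t\in Q}\dist\big(x_{i,t},\Delta_i(t)\big)\le\sum_{t\in Q}|x_{i,t}-p_i(t)|\le k_i,\qquad i\in I.
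\end{equation}

Set $\lambda_i=\nu_i-\sum_{t\in Q}\nu_i(\{t\})\delta_t$, where $\delta_t$ is the Dirac measure at $t$. The Hahn--Banach Theorem provides a regular measure $\widetilde\lambda_i$ on $K$ with $\phi_*\widetilde\lambda_i=\lambda_i$ and $\|\widetilde\lambda_i\|=\|\lambda_i\|$. The measure $\phi_*|\widetilde\lambda_i|$ dominates $|\lambda_i|$ and has the same mass, so the two are equal. In particular $|\widetilde\lambda_i|\big(\phi^{-1}(t)\big)=0$ for $t\in Q$. Define
\[\mu_i'=\widetilde\lambda_i+\sum_{t\in Q}\Big(\big(x_{i,t}-F_i^-(t)\big)\delta_{\alpha_t}+\big(F_i(t)-x_{i,t}\big)\delta_{\beta_t}\Big).\]
By \eqref{eq:segment} and \eqref{eq:budget}, the series converges absolutely and $\|\mu_i'\|\le\|\nu_i\|+2k_i=\rho$. Also $\phi_*\mu_i'=\nu_i$.

It remains to see that $\lim_i\int g\,\dd\mu_i'=0$ for all $g\in C(K)$. This is clear for $g\in\phi^*C(L)$. If $t\in Q$ and $g$ is constant on $[\min K,\alpha_t]$ and on $[\beta_t,\max K]$, then
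\[\int g\,\dd\mu_i'=x_{i,t}\,g(\alpha_t)+\big(\nu_i(L)-x_{i,t}\big)g(\beta_t),\]
which tends to zero. The functions of these two kinds span a dense subspace of $C(K)$ by \cite[Lemma~2.2]{CT}, and the proof is complete.
\end{proof}

\section{Increasing maps with the $c_0(I)$-extension property}\label{sec:maps}

To pass from one operator to all operators we need a converse to Proposition~\ref{thm:structure}: up to a $\sigma$-discrete set, every completely metrizable subspace should lie in some $\Sigma(T)$. For subsets of the unit interval this is achieved in \cite[Lemma~2.11]{CT} by cutting open sets into short intervals. The following lemma allows us to do so in any compact line.

\begin{lem}\label{thm:tiling}
Let $\mathcal W$ be a family of open subsets of a compact line $H$. There is a family $\mathcal P$ of intervals $[a,b]$ of $H$, with $a<b$, such that each member of $\mathcal P$ is contained in a member of $\mathcal W$, distinct members of $\mathcal P$ share at most one point, and $\mathcal P$ covers every internal point of $H$ that lies in $\bigcup\mathcal W$.
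\end{lem}
\begin{proof}
Call $[a,b]$ \emph{small} if $a<b$ and $[a,b]$ is contained in a member of $\mathcal W$. Write $s\sim t$ if $s=t$ or if the closed interval between $s$ and $t$ can be cut at finitely many points into small intervals. Nondegenerate closed subintervals of small intervals are small, so $\sim$ is an equivalence relation with convex classes. An internal point $t\in\bigcup\mathcal W$ lies strictly between the endpoints of a small interval, and hence it is neither the minimum nor the maximum of its class.

Fix a class $C$ and a point $c_0\in C$. Build a strictly increasing transfinite sequence $(c_\xi)$ in $C$, taking suprema at limit stages and continuing as long as the terms already chosen have a strict upper bound in $C$. If $t\in C$ is not the maximum of $C$ and $t\ge c_0$, then some term exceeds $t$, and the first such term has a successor index. Thus the intervals $[c_\xi,c_{\xi+1}]$ cover all these points $t$. Cut each of these intervals into finitely many small ones. Do the same to the left of $c_0$ and let $\mathcal P$ consist of the small intervals obtained from all the classes.
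\end{proof}

\begin{prop}\label{thm:realize}
Let $A$ be a completely metrizable subspace of a compact line $L$, of weight at most $|I|$. There exist a set $A_0\subset A$ and an operator $T:C(L)\to c_0(I)$ such that $A\setminus A_0$ is $\sigma$-discrete, $A_0\subset\Sigma(T)$ and $A_0$ is homeomorphic to a subspace of $B(|I|)$.
\end{prop}
\begin{proof}
We may assume that $A$ is nonempty. Its closure $H$ is a compact line and $A=\bigcap_{n\ge1}G_n$ for a decreasing sequence of open subsets $G_n$ of $H$. Fix a compatible metric $d$ on $A$. The open subsets $W$ of $G_n$ such that $W\cap A$ has diameter at most $1/n$ cover $A$. Let $\mathcal P_n$ be the family of intervals of $H$ obtained from them by Lemma~\ref{thm:tiling}. Let $A_0$ be the set of points of $A$ that lie, for every $n$, strictly between the endpoints of a member of $\mathcal P_n$.

A point of $A\setminus A_0$ is right or left isolated in $H$, or it is an endpoint of a member of some $\mathcal P_n$. The right isolated points of $H$ form a right-discrete subset of $L$. So do the left endpoints of the members of a fixed $\mathcal P_n$, because for $[a,b]\in\mathcal P_n$ none of them lies in $\left]a,b\right[$. Symmetric statements hold on the other side, and $A\setminus A_0$ is $\sigma$-discrete by Lemma~\ref{thm:onesided}.

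Let $\mathcal P_n'$ consist of the members $[a,b]$ of $\mathcal P_n$ for which $\left]a,b\right[$ meets $A$. These open intervals are disjoint, so $|\mathcal P_n'|\le|I|$. Map $A_0$ into the product of the discrete spaces $\mathcal P_n'$ by sending a point to the sequence of intervals containing it. Each coordinate of this map is locally constant, and points with the same $n$-th coordinate are at distance at most $1/n$. The map is thus a topological embedding, and $A_0$ embeds in $B(|I|)$.

Let $J$ be the set of pairs $(n,[a,b])$ with $[a,b]\in\mathcal P_n'$. The corresponding family of intervals is null in $H$. Indeed, two points $u<v$ of $H$ lie together in at most one member of each $\mathcal P_n'$. If this happened for infinitely many $n$, we would have $u,v\in\bigcap_nG_n=A$ and $d(u,v)=0$. Identify $J$ with a subset of $I$. By Lemma~\ref{thm:null}(c) applied to $H$, we define an operator $T:C(L)\to c_0(I)$ by letting $\nu_j=\delta_a-\delta_b$ for $j=(n,[a,b])\in J$ and $\nu_i=0$ for $i\notin J$. Since $m_j(t)=1$ whenever $a<t<b$, we have $A_0\subset\Sigma(T)$.
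\end{proof}

\begin{teo}\label{thm:main}
Let $\phi:K\to L$ be a continuous increasing surjection between compact lines and let $I$ be an infinite set. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\phi$ has the $c_0(I)$-extension property;
\item[(b)] $A\cap Q(\phi)$ is $\sigma$-discrete for every completely metrizable subspace $A$ of $L$ of weight at most $|I|$.
\end{itemize}
When they hold, the least constant $c$ such that every $T:C(L)\to c_0(I)$ has an extension of norm at most $c\|T\|$ equals $2$ if $Q(\phi)$ contains an internal point of $L$ of countable character, and equals $1$ otherwise.
\end{teo}
\begin{proof}
Assume (a). Given $A$, take $A_0$ and $T$ from Proposition~\ref{thm:realize}. The set $A\cap Q(\phi)$ is contained in the union of $A\setminus A_0$ and $\Sigma(T)\cap Q(\phi)$, and the latter is $\sigma$-discrete by Theorem~\ref{thm:criterion}. This proves (b). Conversely, (b) and Proposition~\ref{thm:structure} imply that $\Sigma(T)\cap Q(\phi)$ is $\sigma$-discrete for every $T$, so Theorem~\ref{thm:criterion} gives (a).

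We compute $c$ using Theorem~\ref{thm:norm}, which gives $1\le c\le2$. If $Q(\phi)$ contains no internal point of countable character, then it is disjoint from every $\Sigma(T)$ and so $\rho(T,\phi)=\|T\|$. If $t\in Q(\phi)$ is such a point, choose sequences $a_n<t<b_n$ converging to $t$. Let $T$ have the coordinates $\delta_{a_n}-\delta_{b_n}$ on a countably infinite subset of $I$ and zero elsewhere. Then $\|T\|=2$, and taking $S=\{t\}$ in \eqref{eq:rho} gives $\rho(T,\phi)\ge4$.
\end{proof}

\section{Separably determined compact lines and the size of $I$}\label{sec:size}

In this section $\kappa$ and $\lambda$ are infinite cardinals and $\phi:K\to L$ is again a continuous increasing surjection between compact lines. The $c_0(\kappa)$-extension property becomes stronger as $\kappa$ grows. We say that $\phi$ \emph{first fails at $\kappa$} if $\kappa$ is the least cardinal for which $\phi$ does not have it. Theorem~\ref{thm:main} relates this to the following condition on a metrizable space $X$:
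\begin{itemize}
\item[$(*_\kappa)$] $X$ is not $\sigma$-discrete, but all its subspaces of weight less than $\kappa$ are.
\end{itemize}
Two elementary facts will be used repeatedly. A $\sigma$-discrete space of weight at most $\lambda$ has at most $\lambda$ points. Any union of $\sigma$-discrete sets that lie in pairwise disjoint open sets is $\sigma$-discrete.

\begin{lem}\label{thm:translate}
If $\phi$ first fails at $\kappa$, then $A\cap Q(\phi)$ satisfies $(*_\kappa)$ for some completely metrizable $A\subset L$ of weight at most $\kappa$. Conversely, if $X$ satisfies $(*_\kappa)$ and is contained in a completely metrizable $A\subset L$ of weight at most $\kappa$, then the projection of $\DA(L;X)$ onto $L$ first fails at $\kappa$.
\end{lem}
\begin{proof}
Both statements follow from Theorem~\ref{thm:main}. For the first, choose $A$ with $A\cap Q(\phi)$ not $\sigma$-discrete and note that the closure in $A$ of a subspace of weight $\lambda<\kappa$ is completely metrizable and has weight $\lambda$.
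\end{proof}

The next two lemmas come from the theory of nonseparable metric spaces. The first is a kernel argument of the kind used by Stone \cite{StoneKernel,StoneII}. The space in the second was introduced for $\kappa=\omega_1$ by Stone \cite{StoneSigma}; see also \cite{Pol,Fleissner} and \cite[Lemma~4.5]{RT}. We include the short proofs.

\begin{lem}\label{thm:kernel}
If a completely metrizable space $A$ has a subspace $X$ satisfying $(*_\kappa)$ and $\lambda<\kappa$, then $A$ contains a homeomorphic copy of $B(\lambda^+)$.
\end{lem}
\begin{proof}
The space $X$ has a base that is a countable union of disjoint families. Hence the union $U$ of all the $\sigma$-discrete open subsets of $X$ is $\sigma$-discrete. The set $X\setminus U$ is then nonempty and none of its nonempty relatively open subsets is $\sigma$-discrete. Let $Z$ be its closure in $A$, with a complete metric. Each nonempty open subset of $Z$ has weight greater than $\lambda$. It therefore contains a $\delta$-separated set of cardinality $\lambda^+$ for some $\delta>0$, and thus $\lambda^+$ pairwise disjoint nonempty open sets.

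We can now choose nonempty open sets $W_s\subset Z$, indexed by the finite sequences $s$ in $\lambda^+$, such that for $s$ of length $n$ the sets $W_{s^\frown\xi}$, $\xi<\lambda^+$, are pairwise disjoint, have diameter at most $2^{-n}$ and have their closures inside $W_s$. Sending $x\in B(\lambda^+)$ to the only point of $\bigcap_nW_{x|n}$ defines an embedding.
\end{proof}

A stationary subset $E$ of $\kappa$ is \emph{nonreflecting} if $E\cap\gamma$ is nonstationary in $\gamma$ for all $\gamma<\kappa$ of uncountable cofinality. For $\kappa=\omega_1$ this requirement is vacuous.

\begin{lem}\label{thm:ladder}
If a regular uncountable cardinal $\kappa$ has a nonreflecting stationary subset $E$ consisting of ordinals of cofinality $\omega$, then some subspace of $B(\kappa)$ satisfies $(*_\kappa)$. In particular, this is so for $\kappa=\omega_1$.
\end{lem}
\begin{proof}
For $\alpha\in E$ let $x_\alpha\in B(\kappa)$ be strictly increasing with supremum $\alpha$ and let $X=\{x_\alpha:\alpha\in E\}$. If $X$ were $\sigma$-discrete, there would be a stationary $E'\subset E$ and $n\in\omega$ such that the restrictions $x_\alpha|n$, $\alpha\in E'$, are distinct. This contradicts $n$ applications of the Pressing Down Lemma.

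We prove by induction on $\gamma<\kappa$ that $X_\gamma=\{x_\alpha:\alpha\in E\cap\gamma\}$ is $\sigma$-discrete. Only the case in which $\gamma$ has uncountable cofinality needs an argument. Choose a closed unbounded $C\subset\gamma$ that contains $0$ and misses $E$, and denote by $c'$ the successor in $C$ of $c\in C$. The sets
\[Y_{n,c}=\{x\in X_{c'}:c<x(n)<c'\},\qquad n\in\omega,\ c\in C,\]
cover $X_\gamma$ and are $\sigma$-discrete by the induction hypothesis. For fixed $n$ they lie in pairwise disjoint open sets, so $X_\gamma$ is $\sigma$-discrete.

A subspace of $X$ of weight less than $\kappa$ has a dense subset of cardinality less than $\kappa$. It is thus contained in the closed set $X\cap\gamma^\omega=X_{\gamma+1}$ for some $\gamma<\kappa$.
\end{proof}

\begin{teo}\label{thm:sepdet}
A compact line $L$ is separably determined if and only if it has no subspace homeomorphic to $B(\omega_1)$. Moreover, if $L$ has no subspace homeomorphic to $B(\lambda^+)$, then every continuous increasing surjection $\phi:K\to L$ with the $c_0(\lambda)$-extension property has the $c_0(I)$-extension property for all $I$.
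\end{teo}
\begin{proof}
If $\phi$ first fails at some $\kappa>\lambda$, then $B(\lambda^+)$ embeds in $L$ by Lemmas~\ref{thm:translate} and \ref{thm:kernel}. This proves the second statement and, for $\lambda=\omega$, one half of the first. If $B(\omega_1)$ embeds in $L$, then Lemmas~\ref{thm:ladder} and \ref{thm:translate} give a map onto $L$ that first fails at $\omega_1$.
\end{proof}

For instance, every compact line with the countable chain condition is separably determined.

\subsection{The first cardinal at which extension fails}

Let us call $\kappa$ \emph{critical} if some continuous increasing surjection between compact lines first fails at $\kappa$.

\begin{prop}\label{thm:critical}
A cardinal $\kappa$ is critical if and only if some subspace of $B(\kappa)$ satisfies $(*_\kappa)$.
\end{prop}
\begin{proof}
If $\phi$ first fails at $\kappa$, take $A$ from Lemma~\ref{thm:translate} and $A_0$ from Proposition~\ref{thm:realize}. Then $A_0\cap Q(\phi)$ satisfies $(*_\kappa)$ and embeds in $B(\kappa)$. For the converse it suffices, by Lemma~\ref{thm:translate}, to embed $B(\kappa)$ in a compact line. Let $D$ be a linear order of cardinality $\kappa$ without endpoints. The lexicographic order of $D^\omega$ induces the product of the discrete topologies, since cylinders are convex sets without endpoints and open rays are unions of cylinders. The Dedekind completion of $D^\omega$, with endpoints added, is the required line.
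\end{proof}

A \emph{transversal} of a family of sets is an injective choice function for it.
\begin{lem}\label{thm:transversal}
A subspace $X$ of $B(\kappa)$ is $\sigma$-discrete if and only if the family of countable sets $\{x|n:n\in\omega\}$, $x\in X$, has a transversal.
\end{lem}
\begin{proof}
If $x\mapsto x|n(x)$ is injective, then each set on which $n(x)$ is constant is discrete. Conversely, partition $X$ into discrete sets $D_k$ and $\omega$ into infinite sets $M_k$, $k\in\omega$. For $x\in D_k$ choose $n(x)\in M_k$ so large that no other point of $D_k$ extends $x|n(x)$.
\end{proof}

\begin{teo}\label{thm:spectrum}
\leavevmode
\begin{itemize}
\item[(a)] The cardinals $\omega$ and $\omega_1$ are critical. Singular cardinals of uncountable cofinality and (uncountable) weakly compact cardinals are not.
\item[(b)] Under the axiom of constructibility, every infinite cardinal not excluded in {\rm(a)} is critical.
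\item[(c)] If the existence of a supercompact cardinal is consistent, then it is consistent that $\omega$ and $\omega_1$ are the only critical cardinals.
\end{itemize}
\end{teo}
\begin{proof}
We use Proposition~\ref{thm:critical} throughout.

(a) The space $B(\omega)$ satisfies $(*_\omega)$, and Lemma~\ref{thm:ladder} covers $\omega_1$. Let $\kappa$ have uncountable cofinality and let $X\subset B(\kappa)$ have all its subspaces of weight less than $\kappa$ $\sigma$-discrete. The sets $X\cap\gamma^\omega$, $\gamma<\kappa$, cover $X$. Each has weight less than $\kappa$, so it is $\sigma$-discrete and has fewer than $\kappa$ points. Hence the family in Lemma~\ref{thm:transversal} has at most $\kappa$ members. Its subfamilies with fewer than $\kappa$ members have transversals, as they correspond to subspaces of weight less than $\kappa$.

For singular $\kappa$, Shelah's compactness theorem \cite{Shelah} states that a family of countable sets with these two properties has a transversal. For weakly compact $\kappa$, consider the pairs $(\gamma,g)$, where $\gamma<\kappa$ and $g$ is a transversal of the subfamily given by $X\cap\gamma^\omega$. Ordered by extension in both coordinates, they form a tree of height $\kappa$ with nonempty levels of size less than $\kappa$. Such a tree has a cofinal branch, which yields a transversal of the whole family. In either case $X$ is $\sigma$-discrete.

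(b) We use two consequences of constructibility due to Jensen \cite{Jensen}. The first is that every regular uncountable cardinal that is not weakly compact satisfies the hypothesis of Lemma~\ref{thm:ladder}. This leaves the case of a singular $\kappa$ of cofinality $\omega$. The second is the principle $\square_\kappa$: there are closed unbounded sets $C_\delta\subset\delta$ of order type less than $\kappa$, for limit $\delta<\kappa^+$, with $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma<\delta$ is a limit point of $C_\delta$.

We follow the usual construction of scales from squares (cf.\ \cite{CFM}). Let $(\kappa_n)$ be a sequence of regular cardinals increasing to $\kappa$. Any subset of $\prod_n\kappa_n$ with at most $\kappa$ elements is an increasing union of sets $M_n$ with $|M_n|<\kappa_n$, so a single element of the product eventually strictly dominates each of its members. By recursion we can thus choose $x_\alpha\in\prod_n\kappa_n$, $\alpha<\kappa^+$, such that
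\begin{itemize}
\item if $\beta<\alpha$, then $x_\beta(n)<x_\alpha(n)$ for all large $n$;
\item if $\beta\in C_\delta$ and $|C_\delta|<\kappa_n$, then $x_\beta(n)<x_\delta(n)$.
\end{itemize}
We prove by induction on $\gamma<\kappa^+$ that $X_\gamma=\{x_\alpha:\alpha<\gamma\}$ is $\sigma$-discrete. Again we may assume that $\gamma$ has uncountable cofinality. Let $C$ be the set of limit points of $C_\gamma$ below $\gamma$ and let $c'$ denote the successor of $c$ in $C$. If $\kappa_n>|C_\gamma|$, then $c\mapsto x_c(n)$ is strictly increasing on $C$. For each such $n$, the $\sigma$-discrete sets
\[\{x\in X_{c'}:x_c(n)\le x(n)<x_{c'}(n)\},\qquad c\in C,\]
therefore lie in pairwise disjoint open sets. As $n$ and $c$ vary they cover $X_\gamma\setminus X_{\min C}$, which completes the induction.

The subspace $X=\{x_\alpha:\alpha<\kappa^+\}$ of $B(\kappa)$ has $\kappa^+$ points, so it is not $\sigma$-discrete, while all its subsets of cardinality at most $\kappa$ are. A subspace of $X$ of weight $\lambda<\kappa$ cannot contain $\lambda^+$ points, since these would form a $\sigma$-discrete space of weight at most $\lambda$. Such a subspace is thus $\sigma$-discrete, and $X$ satisfies $(*_\kappa)$.

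(c) Fleissner \cite{Fleissner} showed that, after a suitable collapse of a supercompact cardinal to $\omega_2$, every metrizable space that is not $\sigma$-discrete has a subspace of cardinality at most $\omega_1$ that is not $\sigma$-discrete. In that model no metrizable space satisfies $(*_\kappa)$ with $\kappa>\omega_1$.
\end{proof}

Consequently, relative to a supercompact cardinal, ZFC does not decide whether the $c_0(\omega_1)$-extension property of a continuous increasing surjection between compact lines implies its $c_0(I)$-extension property for all $I$.

\section{An example with a map that is not increasing}\label{sec:example}

The estimate $2\|T\|$ makes sense for any continuous surjection between compact lines, so one may ask whether monotonicity is needed for it. We show that without monotonicity no constant works.

\begin{teo}
There exist a compact line $K$, a closed set $L\subset[0,1]$ and a continuous surjection $\phi:K\to L$ with fibers of at most two points that have the following property. For every integer $l\ge1$ there is a nonzero operator $T:C(L)\to c_0$ which extends through $\phi$ and for which the least norm of an extension is $l\|T\|$.
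\end{teo}
\begin{proof}
Let $C\subset[0,1]$ be the Cantor set and call the components of $[0,1]\setminus C$ \emph{gaps}. Consider the pairs $(U,l)$ in which $U$ is an open interval with rational endpoints that meets $C$ and $l$ is a positive integer. List them as $(U_n,l_n)_{n\ge1}$, each pair occurring infinitely often. Every open interval that meets $C$ contains the closures of infinitely many gaps. We can thus choose gaps $J_{n,j}$, $1\le j\le l_n$, all distinct as $n$ and $j$ vary, such that $\bigcup_j\overline{J_{n,j}}$ is contained in $U_n$ and has diameter less than $1/n$.

Pick points $x_{n,j}<y_{n,j}$ in $J_{n,j}$ and distinct points $z_{n,0},\dots,z_{n,l_n}$ in $J_{n,1}$. Let $K_0$ consist of $C$ and all the points $x_{n,j}$ and $y_{n,j}$, and let $L$ consist of $C$ and all the points $z_{n,j}$. Each gap receives finitely many points, so $K_0$ and $L$ are compact and the added points are isolated. Define $\psi:K_0\to L$ as the identity on $C$ and by
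\[\psi(x_{n,j})=z_{n,j-1},\qquad\psi(y_{n,j})=z_{n,j}.\]
The finitely many points with first index $n$ are moved by less than $1/n$, so $\psi$ is continuous. Let $K=\DA(K_0;C)$, let $\pi:K\to K_0$ be the projection and put $\phi=\psi\circ\pi$. This is a surjection with fibers of at most two points. We identify $x_{n,j}$ and $y_{n,j}$ with their unique preimages in $K$.

Fix $l$, let $I=\{n:l_n=l\}$ and let $T$ have the coordinates $\nu_n=\delta_{z_{n,0}}-\delta_{z_{n,l}}$, $n\in I$. By uniform continuity $T$ takes values in $c_0(I)\equiv c_0$, and $\|T\|=2$. The intervals $[x_{n,j},y_{n,j}]$ of $K$ are pairwise disjoint and hence form a null family. By Lemma~\ref{thm:null}(c), the measures $\sum_{j=1}^l(\delta_{x_{n,j}}-\delta_{y_{n,j}})$, $n\in I$, define an extension of $T$ of norm $2l$.

Now let $(\mu_n)_{n\in I}$ be the coordinate measures of any extension and let $\varepsilon>0$. For $c\in C$ the interval $[\min K,(c,0)]$ is clopen, so its measure $G_n(c)$ with respect to $\mu_n$ tends to zero. By the Baire Category Theorem there are $k\ge1$ and an open interval $U$ with rational endpoints that meets $C$ such that the closure of
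\[E=\big\{c\in C:|G_n(c)|\le\varepsilon\text{ for all $n\in I$ with $n\ge k$}\big\}\]
contains $U\cap C$. Choose $n\in I$ with $n\ge k$ and $U_n=U$, and write $\xi_j=\mu_n(\{x_{n,j}\})$ and $\eta_j=\mu_n(\{y_{n,j}\})$.

If $J_{n,j}=\left]u,v\right[$, there are sequences $(c_r)$ and $(c_r')$ in $E$ strictly increasing to $u$ and strictly decreasing to $v$, respectively. Therefore
\[\big|\mu_n\big(\pi^{-1}\{u,x_{n,j},y_{n,j},v\}\big)\big|=\lim_{r\to\infty}|G_n(c_r')-G_n(c_r)|\le2\varepsilon.\]
The set $\pi^{-1}\{u,v\}=\phi^{-1}\{u,v\}$ has $\mu_n$-measure $\nu_n(\{u,v\})=0$, so $|\xi_j+\eta_j|\le2\varepsilon$. On the other hand, evaluating $\phi_*\mu_n=\nu_n$ at the points $z_{n,j}$ gives $\xi_1=1$ and $\xi_{j+1}=-\eta_j$ for $1\le j<l$. By induction on $j$, both $\xi_j$ and $-\eta_j$ are at least $1-2j\varepsilon$. Hence $\|\mu_n\|\ge2l(1-2l\varepsilon)$. As $\varepsilon$ is arbitrary, the extension has norm at least $2l$.
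\end{proof}

\end{document}
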